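\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Ad{\operatorname{Ad}}
\def\conv{\operatorname{conv}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\E{\mathbb E}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\W{\mathcal W}

\title{The complex Toda chains and the simple Lie algebras:\\
bound states and their large time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the solutions of the complex Toda chain of a simple Lie
algebra $\g$ that have non-resonant spectrum and bounded velocities. All of
them obey the asymptotic law known for the free regime, with the same shifts,
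up to a quasi-periodic term of zero mean. In particular, the complex mean
velocity is always a Weyl group image of the spectrum of the Lax matrix. The
stable bound states form exactly $|\W|$ connected families, where $\W$ is the
Weyl group, and each such state is given for all times by a convergent series
built from the root system. These results follow from a rigidity theorem for
the winding numbers of the weight sums that solve the chain. They hold for
clusters of any size and for all simple Lie algebras, with one exception: for
${\bf F}_4$ and ${\bf E}_8$ with purely imaginary spectrum we obtain only a
partial result.
\end{abstract}

\section{Introduction}

Each simple Lie algebra $\g$, with simple roots $\alpha_1,\dots,\alpha_r$ and
Weyl group $\W$, has its Toda chain
\begin{equation}\label{toda}
\ddot q=\sum_{k=1}^r\alpha_k\,e^{-(\alpha_k,q)} .
\end{equation}
For real $q$ the model was solved in \cite{Moser,Kos79,OP,Symes}. The particles
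separate as $t\to\pm\infty$, and the longest element $w_0\in\W$ relates their
initial and final velocities \cite{GW}. In the complex Toda chain (CTC) the
vector $q$ is complex and $t$ is real. This model describes trains of solitons
of the nonlinear Schr\"odinger equation, with positions $\re q_k$ and phases
$\im q_k$ \cite{GKUE}. Its particles can also stay together.

For the classical series, Gerdjikov, Evstatiev and Ivanov \cite{GEI1,GEI2} wrote
the solutions as sums over the weight systems $\Gamma(\omega_k)$ of the
fundamental representations:
\begin{equation}\label{sum}
\begin{gathered}
(\omega_k,q(t))=\ln\B_k(v,vt+\varphi_0),\\
\B_k(v,\varphi)=\sum_{\gamma\in\Gamma(\omega_k)}W^{(k)}(v,\gamma)\,e^{(\gamma,\varphi)} .
\end{gathered}
\end{equation}
Here $v=\kappa+i\eta$ is the spectrum of the Lax matrix; it corresponds to
their $-2\vec\zeta$. If $\kappa$ is inside the dominant Weyl chamber, one term
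dominates each sum, and they found
\begin{equation}\label{free}
q(t)=vt+\varphi_0+\beta(v)+o(1),\qquad t\to+\infty,
\end{equation}
with an explicit shift $\beta(v)$. If $\kappa$ is on a wall, several terms have
the same size. By keeping these terms they described clusters of two and three
particles, and they identified $\kappa=0$ as the regime of bound states.

This description leaves two questions open. First, $\kappa=0$ bounds the $\B_k$
only from above, while $q$ contains their logarithms. Whether the state is
bound therefore depends on $\varphi_0$. Second, $\B_k$ winds around the origin,
so the phase velocities cannot be read off from the leading terms. General
facts about exponential sums only place the winding vector of $\B_k$ somewhere
in the convex hull of $\Gamma(\omega_k)$, and they give no relation between
different $k$.

Our first aim is to show that the winding vectors are rigid. Let $\kappa=0$,
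and suppose that no $\B_k$ vanishes on a torus $\re\varphi=x$. Then the winding
vectors on this torus are
\begin{equation}\label{rigid}
\gamma_k=w^{-1}\omega_k,\qquad k=1,\dots,r,
\end{equation}
with a single $w\in\W$ (Theorem~\ref{t1}). We prove this for the four classical
series and for ${\bf E}_6$, ${\bf E}_7$ and ${\bf G}_2$.

Our second aim is to extend (\ref{free}) to the mixed and bound regimes. We
show that a non-resonant solution has bounded velocities for large $t$ if and
only if, after a Weyl transformation of $(v,\varphi_0)$, it is the sum of a
convergent series
\begin{equation}\label{series}
q(t)=\phi(t)+\sum_{\nu\ne0}c_\nu(v)\,e^{-(\nu,\phi(t))},\qquad
\phi(t)=vt+\varphi_0+\beta(v),
\end{equation}
with $\kappa$ dominant (Theorem~\ref{t2}). Here $\nu$ runs over the
non-negative integer combinations of simple roots. Thus (\ref{free}) holds
with the same $\beta$, up to a quasi-periodic term of zero mean. The result
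covers every simple $\g$, except ${\bf F}_4$ and ${\bf E}_8$ with $\kappa=0$.
With the same exception, the stable bound states form exactly $|\W|$ families,
one for each Weyl chamber of the mean phase velocity (Theorem~\ref{t3}).

Several ingredients are known. Weight sums for arbitrary $\g$ go back to
Kostant \cite{Kos79}. Their reduction to Levi subalgebras on the faces of the
weight polytope has recently been worked out by Nie \cite{Nie}; his sums are
positive, so zeros and winding do not arise. Bound states of $sl(N)$ chains
were studied through conditions on the spectrum in \cite{GEKDU}, and singular
solutions in \cite{KY,GEI1}. Winding vectors are the orders of the theory of
amoebas \cite{GKZ,FPT}. Our main outside tool is the complex convexity theorem
of Gindikin and Kr\"otz \cite{GK}. We have not found (\ref{rigid}), or the
resulting classification, in the literature.

Section~2 fixes the notation and recalls these tools. Section~3 constructs the
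series (\ref{series}) and proves (\ref{rigid}). Section~4 treats the dynamical
regimes and gives examples. Two computations are placed in the appendices.

\section{Preliminaries}

Until Section~4 the algebra $\g$ may be semisimple. We identify the Cartan
subalgebra $\h$ with the complexification of the root space $\E^r$, and extend
the scalar product bilinearly. Put
\[
d_\alpha=\tfrac12(\alpha,\alpha),\qquad d_k=d_{\alpha_k},\qquad
\alpha^\vee=\alpha/d_\alpha,\qquad \rho=\omega_1+\dots+\omega_r ,
\]
and define $\rho^\vee$ by $(\alpha_k,\rho^\vee)=1$ for all $k$. We write $Q^\vee$
and $P^\vee$ for the coroot and coweight lattices, and $Q_+$ for the
non-negative integer combinations of simple roots. A vector $v\in\h$ is regular
if $(\alpha,v)\ne0$ for every root. The vectors $q$ and $\varphi$ are taken
modulo $2\pi iQ^\vee$.

Choose simple root vectors with $[E_k,F_j]=\delta_{kj}\alpha_k$, and put
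$E=\sum E_k$, $F=\sum F_k$. Let $G$ be the simply connected group of $\g$, with
the usual subgroups $N_\pm$, $H$, $B_+=HN_+$. Let $G_{\mathbb R}$ be the
connected split real subgroup generated by the $\exp(sE_k)$ and $\exp(sF_k)$,
$s\in\mathbb R$. The anti-involution $g\mapsto g^T$ fixes $H$ and exchanges
$E_k$ with $F_k$. Each fundamental representation has an orthonormal basis of
weight vectors in which $G_{\mathbb R}$ acts by real matrices and $T$ is
transposition. An element $g$ lies in $N_-HN_+$ if and only if all
$\langle\omega_k|g|\omega_k\rangle$ are non-zero. For $g=n_-e^hn_+$ these
numbers are $e^{(\omega_k,h)}$.

We use the Lax matrix in the form
\[
L=F+\dot q+\sum_ke^{-(\alpha_k,q)}E_k .
\]
By Kostant's theorem \cite{Kos78}, every $L\in F+\mathfrak b_+$ is a regular
element of $\g$ and can be written as
\begin{equation}\label{kos}
L=\Ad(m)(v+F),\qquad m\in N_+,\quad v\in\h .
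\end{equation}
The spectrum $v$ is determined up to $\W$ by the invariant polynomials of $L$.
Once $v$ is chosen, $m$ is unique and depends continuously on $(L,v)$.

For regular $v$ there is a unique $\psi(v)\in N_-$ with $\Ad(\psi)(v+F)=v$
\cite{Kos79}. It is rational in $v$, has poles only on root hyperplanes, and is
real for real $v$. We define
\begin{gather}
\beta(v)=\sum_{\alpha>0}\alpha^\vee\ln\frac{i\sqrt{d_\alpha}}{(\alpha,v)},\label{beta}\\
\B_k(v,\varphi)=\langle\omega_k|\,\psi(v)^Te^{\varphi+\beta(v)}\psi(v)\,|\omega_k\rangle .
\label{Bdef}
\end{gather}
Expanding (\ref{Bdef}) in weight vectors gives a sum of the form (\ref{sum}).

\begin{lemma}\label{l1}
Every solution of \eqref{toda} with regular spectrum has the form \eqref{sum},
and \eqref{sum} is a solution on each interval where no $\B_k$ vanishes. The
scattering data $(v,\varphi_0)$ are unique up to the simultaneous action of
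$\W$, and they are continuous local coordinates on the phase space. Moreover,
\begin{equation}\label{cov}
\B_k(wv,w\varphi)=\B_k(v,\varphi),\qquad w\in\W .
\end{equation}
\end{lemma}

This is Kostant's solution in a Weyl covariant normalization. Appendix~A
verifies it, since the normalization matters here. By (\ref{cov}) all the
extremal coefficients are non-zero:
$W^{(k)}(v,w^{-1}\omega_k)=e^{(\omega_k,\beta(wv))}$. Equation (\ref{toda})
becomes
\begin{equation}\label{hir}
\B_k\ddot\B_k-\dot\B_k^2=d_k\prod_{j\ne k}\B_j^{-(\alpha_k,\alpha_j^\vee)},
\end{equation}
where the dot is the derivative in $\varphi$ along $v$.

We call $x\in\E^r$ \emph{admissible} for $v$ if no $\B_k(v,x+i\theta)$ vanishes
for $\theta\in\E^r$. In that case
\[
\B_k(v,x+i\theta)=\exp\bigl(i(\gamma_k,\theta)+p_k(\theta)\bigr),
\]
where $p_k$ is continuous and $2\pi Q^\vee$-periodic. The vector $\gamma_k$
belongs to the weight lattice and is called the \emph{order} of $\B_k$.
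Admissibility and the orders are unchanged by small changes of $(v,x)$. For
$\mu\in Q^\vee$, the integer $(\gamma_k,\mu)$ is the winding number of the
Laurent polynomial $s\mapsto\B_k(v,x+\mu\ln s)$ on $|s|=1$. It cannot exceed the
degree of this polynomial, and hence
\begin{equation}\label{hull}
\gamma_k\in\conv(\W\omega_k).
\end{equation}

\begin{lemma}\label{l2}
If $|\gamma_1+\dots+\gamma_r|=|\rho|$, then \eqref{rigid} holds for some $w\in\W$.
\end{lemma}

\begin{proof}
Choose $w$ so that $\sigma=w\sum_k\gamma_k$ is dominant. By (\ref{hull}),
\[
|\rho|^2=\sum_k(w\gamma_k,\sigma)\le\sum_k(\omega_k,\sigma)=(\rho,\sigma)\le|\rho|^2 .
\]
So $\sigma=\rho$, and $(w\gamma_k,\rho)=(\omega_k,\rho)$ for every $k$. The
function $(\cdot,\rho)$ attains its maximum on $\conv(\W\omega_k)$ only at
$\omega_k$.
\end{proof}

Finally we state the complex convexity theorem for the split group. Let
$K=\{k\in G:k^T=k^{-1}\}$, let $g\in G_{\mathbb R}$, and let $Y\in\E^r$ satisfy
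$|(\alpha,Y)|<\pi/2$ for all roots. Then $ge^{iY}=n_-e^ak$ with $n_-\in N_-$,
$a\in\h$, $k\in K$ \cite{Huck,Mats}. For the continuous branch of $a$ that is
real at $Y=0$, one has $\im a\in\conv(\W Y)$ \cite[Theorem~A]{GK}. Apply this
to $g^Te^{i\theta/2}$ and multiply by the transpose. We obtain
\begin{equation}\label{gk}
g^Te^{i\theta}g=m^Te^{h(\theta)}m,\qquad \im h(\theta)\in\conv(\W\theta),
\end{equation}
whenever $|(\alpha,\theta)|<\pi$ for all roots. Here $m\in N_+$, the function
$h$ is continuous, and $h(0)$ is real.

\section{The solutions of the CTC and their winding numbers}

\subsection{The series solution}

Put $\phi=\varphi+\beta(v)$ and $X_j=e^{-(\alpha_j,\phi)}$. For
$\nu=\sum n_j\alpha_j$ write $X^\nu=\prod X_j^{n_j}$. Then
\[
\B_k=e^{(\omega_k,\phi)}f_k(X),
\]
where $f_k$ is a polynomial with $f_k(0)=1$. Define $c_\nu(v)\in\h$ by the
Taylor expansion
\begin{equation}\label{cdef}
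\sum_k\alpha_k^\vee\ln f_k(X)=\sum_{\nu\in Q_+\setminus0}c_\nu(v)X^\nu .
\end{equation}
Since $q=\sum_k\alpha_k^\vee\ln\B_k$, this is the series (\ref{series}).
Substitution in (\ref{toda}) gives
\begin{equation}\label{rec}
(\nu,v)^2c_\nu=\sum_k\alpha_k\,\bigl[X^{\nu-\alpha_k}\bigr]
\exp\Bigl(-\sum_{\mu\ne0}(\alpha_k,c_\mu)X^\mu\Bigr),
\end{equation}
where the bracket extracts a coefficient. This recursion uses only the root
system. It determines the $c_\nu$ for generic $v$, and then by continuity for
all regular $v$.

Let $\D(v)$ be the set of $x\in\E^r$ such that no $f_k$ vanishes on the closed
polydisc
\begin{equation}\label{disc}
|X_j|\le R_j=e^{-(\alpha_j,\,x+\re\beta(v))},\qquad j=1,\dots,r .
\end{equation}
Equivalently, the series (\ref{cdef}) converges absolutely on a slightly larger
polydisc. Therefore $\D(v)$ is non-empty and convex, and it is preserved by
adding dominant vectors. The condition $x\in\D(v)$ is open in $(v,x)$.

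\begin{lemma}\label{l3}
A vector $x$ is admissible for $v$ with orders $\gamma_k=w^{-1}\omega_k$ if and
only if $wx\in\D(wv)$.
\end{lemma}

\begin{proof}
By (\ref{cov}) we may take $w=1$. If $x\in\D(v)$, each $f_k$ has a continuous
logarithm on (\ref{disc}), so $\gamma_k=\omega_k$.

Conversely, let $f_k$ have no zeros and no winding on the torus $|X_j|=R_j$.
For $X$ on this torus, the polynomial $s\mapsto f_k(sX)$ has winding number zero
on $|s|=1$. It thus has no zeros in $|s|\le1$. So $1/f_k$ is holomorphic near all
the tori $|X_j|=sR_j$, $0<s\le1$. Its Laurent expansion on them does not depend
on $s$, and for small $s$ it is the Taylor expansion. The Taylor series of
$1/f_k$ therefore converges on a neighbourhood of (\ref{disc}), and $f_k$ cannot
vanish there.
\end{proof}

For $J\subset\{1,\dots,r\}$, let $\g_J$, $\W_J$ and $Q_J$ be the semisimple
subalgebra, the Weyl group and the lattice generated by the roots $\alpha_j$,
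$j\in J$. Let $f_k^J$ be $f_k$ with $X_j=0$ for $j\notin J$, and put
$\B_k^J=e^{(\omega_k,\phi)}f_k^J$. This is the part of (\ref{sum}) with
$\gamma\in\omega_k+Q_J$, so it satisfies (\ref{cov}) for $w\in\W_J$. For
$\nu\in Q_J$, the recursion (\ref{rec}) involves only the roots $\alpha_j$ with
$j\in J$. Hence $f_k^J=1$ for $k\notin J$. For $k\in J$, the polynomial $f_k^J$
is the $f_k$ of the algebra $\g_J$, taken at the same values of $(\alpha_j,v)$,
$j\in J$.

The central result of this section is that, for imaginary $v$, the orders in
Lemma~\ref{l3} are the only possible ones.

\begin{theorem}\label{t1}
Let $\g$ have no simple ideal of type ${\bf F}_4$ or ${\bf E}_8$, and let
$v=i\eta$ be regular and purely imaginary. Then \eqref{rigid} holds at every
admissible $x$. Thus the admissible set is the disjoint union of the $|\W|$
non-empty open convex sets $w^{-1}\D(wv)$.
\end{theorem}

The second statement follows from the first and Lemma~\ref{l3}. The problem
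splits over the simple ideals, so we take $\g$ simple.

\subsection{The classical series, ${\bf E}_6$ and ${\bf E}_7$}

These algebras have a minuscule coweight, that is, a vector $\mu_0\ne0$ with
$(\alpha,\mu_0)\in\{0,\pm1\}$ for all roots. Such coweights give special
boundary points of the region where (\ref{gk}) holds; compare \cite{KO}. Define
a linear map $A$ of $\E^r$ by
\[
(\omega_k,A\theta)=(\gamma_k,\theta),\qquad k=1,\dots,r .
\]
It preserves $Q^\vee$, and $A^T\rho=\sum_k\gamma_k$. By Lemma~\ref{l2} it is
enough to show that $A$ is orthogonal.

\smallskip\noindent
\emph{Reduction to the real group.} Put $u=e^{i\pi\rho^\vee/2}$, so that
$\Ad(u)F=-iF$. The uniqueness of $\psi$ gives $\psi(i\eta)=u\psi(\eta)u^{-1}$.
Hence
\[
\B_k(i\eta,x+i\theta)=C_k\,\langle\omega_k|\,g^Te^{i(\theta+\theta_0)}g\,|\omega_k\rangle,
\qquad g=e^{(x+\re\beta)/2}\psi(\eta)\in G_{\mathbb R},
\]
with constants $C_k\ne0$ and $\theta_0\in\E^r$. Since $x$ is admissible, the
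factorization $g^Te^{i\theta}g=m^Te^{h(\theta)}m$ exists for \emph{all} real
$\theta$. We take $h$ continuous with $h(0)$ real, and put $\Phi=\im h$. The
function $\Phi(\theta)-A\theta$ is $2\pi Q^\vee$-periodic.

\smallskip\noindent
\emph{The values at half periods.} For $\mu\in P^\vee$ the element $e^{2\pi i\mu}$
is central, so $\Phi(\theta+2\pi\mu)-\Phi(\theta)$ does not depend on $\theta$.
A multiple of $\mu$ lies in $Q^\vee$, so this constant is $2\pi A\mu$. Since $g$
is real, complex conjugation gives $\Phi(-\theta)=-\Phi(\theta)$. Taking
$\theta=-\pi\mu$, we find
\begin{equation}\label{half}
\Phi(\pi\mu)=\pi A\mu,\qquad \mu\in P^\vee .
\end{equation}

\smallskip\noindent
\emph{The determinant of $A$ is odd.} Let $\mu\in Q^\vee$ and suppose that
$A\mu\in2Q^\vee$. The element $e^{i\pi\mu}$ is real, so the factor $m$ at
$\theta=\pi\mu$ is real. By (\ref{half}), $e^{h(\pi\mu)}=e^{\re h(\pi\mu)}$.
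Thus $g^Te^{i\pi\mu}g$ is a positive definite real matrix in every fundamental
representation, and so is $e^{i\pi\mu}$. Its eigenvalue on $|\omega_k\rangle$ is
$(-1)^{(\omega_k,\mu)}$, whence $\mu\in2Q^\vee$. Therefore $A$ is injective on
$Q^\vee/2Q^\vee$, and $\det A$ is an odd integer.

\smallskip\noindent
\emph{The map $A$ is orthogonal.} Let $\Pi=\conv(\W\mu_0)$. This polytope has
non-empty interior because $\g$ is simple. For $\mu\in\W\mu_0$ and $0\le s<1$,
formula (\ref{gk}) applies to $\theta=s\pi\mu$. Letting $s\to1$ and using
(\ref{half}), we obtain $A\mu\in\Pi$. Hence $A\Pi\subset\Pi$. But
$|\det A|\ge1$, so comparison of volumes gives $A\Pi=\Pi$.

It follows that $A$ permutes the vertices of $\Pi$ and preserves the tensor
$\sum_{\mu\in\W\mu_0}\mu\otimes\mu$. Since $\W$ acts irreducibly, this tensor is
a positive multiple of the identity. So $AA^T=1$, and the theorem is proved for
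these algebras.

\subsection{The algebra ${\bf G}_2$}

There is no minuscule coweight here, and we use the equation of motion instead.
By Lemma~\ref{l2} it suffices to show that the order of $P=\B_1\B_2$ is a vertex
of its Newton polygon $\conv(\W\rho)$.

After a small change of $\eta$, we may assume that it is a multiple of a
primitive regular vector $\mu\in Q^\vee$. Complete $\mu$ to a basis $\mu,\mu'$
of $Q^\vee$, and write $\varphi=\mu\ln s+\mu'\ln y$. Then $P$ is a Laurent
polynomial in $s$ and $y$. Because $\mu$ is regular, its highest and lowest
coefficients in $s$ are monomials in $y$. The dot in (\ref{hir}) is a multiple
of $s\,\partial_s$.

Appendix~B shows that $\B_1$ and $\B_2$ have at most one common zero
$(s_0,y_0)$. At any other zero of $\B_k$, equation (\ref{hir}) gives
$\dot\B_k\ne0$. So for $y\ne y_0$ all the roots $s_i(y)$ of $P$ are simple.

Let the admissible torus be $|s|=S$, $|y|=R$. We move $x$ slightly and, if
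necessary, replace $\mu'$ by $-\mu'$. We may then assume that there is no common
zero with $|y|\ge R$. On a finite cover $y=z^n$ of this region the roots are
holomorphic, non-zero and pairwise different. At infinity they behave as
$s_i\sim a_iy^{\sigma_i}$.

By the Newton--Puiseux rule, the exponents $\sigma_i$ are the numbers $\sigma$
for which $\sigma\mu+\mu'$ is an outer normal to an edge of the polygon. Each
edge is a Weyl image of a segment $[\rho,\rho-\alpha_k]$, and $\alpha_k$ is
primitive in the weight lattice. The part of $P$ on such an edge is therefore a
monomial times $s^a-cy^b$, with $a,b$ coprime and $c\ne0$. Hence the roots with
a given exponent are permuted transitively when $y$ goes around the origin.

Call a root \emph{inner} if $|s_i|<S$ on $|y|=R$, and \emph{outer} otherwise.
Admissibility makes this distinction well defined and invariant under
continuation around the circle. So roots with equal exponents are of the same
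kind. Let $s_i$ be inner and $s_j$ outer. The function $1-s_i/s_j$ has no zeros
or poles for $R\le|y|<\infty$. Its winding number is zero over $|y|=R$, and hence
over every larger circle. This excludes $\sigma_i>\sigma_j$. We can therefore
choose $\sigma$ larger than all inner exponents and smaller than all outer ones.

Write $P=Cs^py^{p'}\prod_i(s-s_i)$. On the admissible torus, an inner factor
winds like $s$, and an outer factor like $s_j$, that is, like $y^{\sigma_j}$. The
same is true on the torus $|y|=R'$, $|s|=(R')^\sigma$ for large $R'$. So $P$ has
the same order on both tori. Since $\sigma$ is not one of the exponents, a single
vertex term dominates $P$ on the second torus. The order is that vertex, and the
proof of Theorem~\ref{t1} is complete.

\subsection{The algebras ${\bf F}_4$ and ${\bf E}_8$}

We do not know whether Theorem~\ref{t1} holds for these two algebras. However,
it applies to all their subalgebras $\g_J$ with $J\ne\{1,\dots,r\}$. This gives
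a partial result: \emph{for each regular imaginary $v$, the admissible points
outside the sets $w^{-1}\D(wv)$ form a bounded set.}

Indeed, the admissible set is the complement of the amoeba of $\prod_k\B_k$. It
has finitely many components, all open and convex \cite{GKZ,FPT}. An unbounded
component contains $U+sy$ for all $s\ge0$, where $U$ is a ball and $y\ne0$. By
(\ref{cov}) we may take $y$ dominant. Let $J=\{j:(\alpha_j,y)=0\}$. As
$s\to\infty$, the functions $e^{-s(\omega_k,y)}\B_k(v,\varphi+sy)$ tend to
$\B^J_k(v,\varphi)$, uniformly for $\re\varphi\in U$. By Hurwitz's theorem the
limits have no zeros there, and they have the same orders. Theorem~\ref{t1} for
$\g_J$ now gives (\ref{rigid}).

\section{Dynamical regimes and large time asymptotics}

From now on $\g$ is simple. We call $v=\kappa+i\eta$ \emph{non-resonant} if
$(\nu,\eta)\ne0$ for every $\nu\ne0$ in the lattice spanned by the roots
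orthogonal to $\kappa$. Such a $v$ is regular. For each $\kappa$ the condition
holds for almost all $\eta$.

When $\kappa$ is dominant we put $J=\{j:(\alpha_j,\kappa)=0\}$. As in
\cite{GEI2}, there are three regimes:
\begin{itemize}
\item[A)] the free regime, with $J=\emptyset$;
\item[B)] the mixed regimes, with $J$ a non-empty proper subset;
\item[C)] the regime $\kappa=0$, in which the whole chain can be bound.
\end{itemize}

\subsection{The asymptotic law in the free, mixed and bound regimes}

\begin{theorem}\label{t2}
Let $q(t)$, $t\ge t_0$, be a solution with non-resonant spectrum. If $\g$ is
${\bf F}_4$ or ${\bf E}_8$, assume that $\kappa\ne0$. The following conditions
are equivalent:
\begin{itemize}
\item[\rm(a)] $\dot q(t)$ is bounded;
\item[\rm(b)] $q(t)-ct$ is bounded for some $c\in\h$;
\item[\rm(c)] the scattering data can be chosen so that $\kappa$ is dominant and
$\kappa t_1+\re\varphi_0\in\D(v)$ for some $t_1\ge t_0$.
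\end{itemize}
The choice in {\rm(c)} is unique, and $c=v$. For $t\ge t_1$ the solution is the
sum of the absolutely and uniformly convergent series \eqref{series}. In
particular,
\begin{equation}\label{law}
q(t)=vt+\varphi_0+\beta(v)+\chi(t)+O(e^{-\delta t}),\qquad
\delta=\min_{k\notin J}(\alpha_k,\kappa),
\end{equation}
where
\[
\chi(t)=\sum_{0\ne\nu\in Q_+\cap Q_J}c_\nu(v)\,
e^{-(\nu,\varphi_0+\beta(v))}e^{-i(\nu,\eta)t}
\]
is quasi-periodic with zero mean. For $\kappa=0$ there is no error term.
\end{theorem}

\begin{proof}
Assume (c). For $t\ge t_1$ the point $X(t)$ stays in one closed polydisc
(\ref{disc}), and (\ref{cdef}) converges on a larger one. This gives
(\ref{series}), (a) and (b). For $\nu\notin Q_J$ we have
$|X^\nu(t)|\le|X^\nu(t_1)|\,e^{-\delta(t-t_1)}$, which gives (\ref{law}). The mean
of $\chi$ vanishes because its frequencies are non-zero. Finally,
$v=\lim q(t)/t$ is regular, so the choice of data is unique.

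Now assume (a) or (b), and choose the data with $\kappa$ dominant. Put
$y_k(t)=f_k(X(t))$, so that $\ln y_k=(\omega_k,q-\phi)$. Either assumption gives a
constant $C$ with
\begin{equation}\label{harn}
|y_k(t+s)|\le C|y_k(t)|,\qquad t\ge t_0,\quad 0\le s\le1 .
\end{equation}
The variables $X_j(t)$ with $j\notin J$ tend to zero. Those with $j\in J$ move on
a torus $\mathbb T$. By non-resonance and Kronecker's theorem, every point of
$\mathbb T$ is a limit point of this motion as $t\to\infty$.

Suppose that $f_k^J(X^*)=0$ for some $X^*\in\mathbb T$. Choose $t_n\to\infty$
with $X_j(t_n)\to X_j^*$ for $j\in J$. Then $y_k(t_n+s)$ converges to
\[
y^*(s)=f_k^J\bigl((X_j^*e^{-i(\alpha_j,\eta)s})_{j\in J}\bigr),\qquad y^*(0)=0 .
\]
By (\ref{harn}), $y^*$ vanishes on $[0,1]$. This is impossible, since $y^*$ is an
exponential sum with distinct frequencies and constant term $1$. Hence no
$\B_k^J$ vanishes on $\re\varphi=\re\varphi_0$.

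The numbers $(\alpha_j,v)$, $j\in J$, are purely imaginary, and $\g_J$ has no
ideal of type ${\bf F}_4$ or ${\bf E}_8$. By Theorem~\ref{t1} for $\g_J$, the
orders of the $\B^J_k$ are $w^{-1}\omega_k$ for some $w\in\W_J$. Replace
$(v,\varphi_0)$ by $(wv,w\varphi_0)$. This leaves $\kappa$ unchanged and makes
the orders equal to $\omega_k$.

By Lemma~\ref{l3} for $\g_J$, the new $f_k^J$ have no zeros on the closed
polydisc $|X_j|\le|X_j(0)|$, $j\in J$. By compactness, the $f_k$ have no zeros
there either when the remaining $|X_j|$ are small enough. This is (c) for large
$t_1$.
\end{proof}

For a given non-resonant spectrum, the possible final velocities are therefore
exactly the $|\W_J|$ vectors $wv$ with dominant real part. Each of them occurs,
because $\D(wv)$ is non-empty.

\begin{remark}
The same proof applies to $t\to-\infty$, with $-\kappa$ dominant. Suppose that a
solution as in Theorem~\ref{t2} has bounded velocities on the whole line. Its
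two sets of asymptotic data are then related by
\[
v^-=wv^+,\qquad \varphi_0^-=w\varphi_0^+,\qquad w\in w_0\W_J ,
\]
where $J$ refers to $v^+$. The shifts are $\beta(v^\pm)$. For $J=\emptyset$ this
is the scattering rule of \cite{GW,GEI2}.
\end{remark}

\subsection{Bound state regimes}

A \emph{bound state} is a solution on the whole line with $\re q$ bounded.

\begin{lemma}\label{l4}
A bound state has bounded velocities, and its spectrum is regular and purely
imaginary.
\end{lemma}

\begin{proof}
By (\ref{toda}), $\ddot q$ is bounded, and hence so is $\re\dot q$. The energy
$\frac12(\dot q,\dot q)+\sum_ke^{-(\alpha_k,q)}$ is conserved, and its real part
bounds $\im\dot q$. So $L(t)$ is bounded, and the factor $m(t)$ in (\ref{kos})
stays in a compact set. By (\ref{Gt}) in Appendix~A, the group $e^{t(v+F)}$ is
then bounded. Thus $v+F$ is semisimple with imaginary spectrum. It is also a
regular element of $\g$, so $v$ is regular.
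\end{proof}

We call a bound state \emph{stable} if every solution with purely imaginary
spectrum and sufficiently close initial data is also a bound state. By
Lemma~\ref{l4}, the restriction on the spectrum cannot be dropped.

\begin{theorem}\label{t3}
Let $\g$ be different from ${\bf F}_4$ and ${\bf E}_8$.
\begin{itemize}
\item[\rm(i)] Every bound state with non-resonant spectrum is stable.
\item[\rm(ii)] The stable bound states correspond one-to-one to the pairs
$(i\eta,\varphi_0)$ with $\eta\in\E^r$ regular and $\re\varphi_0\in\D(i\eta)$.
Each is given by \eqref{series} for all $t$, and its mean phase velocity is
$\eta$.
\item[\rm(iii)] The set of stable bound states has exactly $|\W|$ connected
components, labelled by the Weyl chamber containing $\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\re\varphi_0\in\D(i\eta)$. Then (\ref{series}) converges uniformly on the
line and defines a bound state with mean velocity $i\eta$. It is stable, because
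the condition is open and the scattering data are local coordinates. The mean
velocity singles out one representative of the data, so different pairs give
different solutions. Together with Lemma~\ref{l4} and Theorem~\ref{t2}, this
also proves (i).

Now take a stable bound state with data $(v,\varphi_0)$. We show that
$\re\varphi_0$ is admissible; then Theorem~\ref{t1} completes the proof of (ii).
Suppose that $\B_k(v,\varphi^*)=0$ with $\re\varphi^*=\re\varphi_0$. Choose
non-resonant imaginary $v_n\to v$. By Hurwitz's theorem, $\B_k(v_n,\cdot)$ has
zeros $\varphi_n^*\to\varphi^*$. The data
$(v_n,\ \re\varphi_n^*+i\im\varphi_0)$ tend to $(v,\varphi_0)$, but
$\re\varphi_n^*$ is not admissible for $v_n$. By Lemma~\ref{l4},
Theorem~\ref{t2} and Lemma~\ref{l3}, these data do not give bound states. This
contradicts stability.

For (iii), consider the pairs $(\eta,x)$ with $\eta$ in a fixed open chamber and
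$x\in\D(i\eta)$. They form an open set with non-empty convex fibres over a
connected base, so this set is connected. The phase $\im\varphi_0$ is arbitrary.
Different chambers give different components, because $\eta$ depends
continuously on the stable bound state.
\end{proof}

For ${\bf F}_4$ and ${\bf E}_8$ the same construction gives $|\W|$ families of
stable bound states. By Section~3.4, any further ones with a given spectrum have
$\re\varphi_0$ in a bounded set.

\begin{remark}
Theorem~\ref{t3} limits how tightly the particles can be bound. On the
$X_k$-axis we have $f_k=1+d_kX_k/(\alpha_k,v)^2$ by (\ref{two}), and $f_j=1$ for
$j\ne k$. So every non-resonant bound state covered by the theorem, with mean
phase velocity $\eta$, satisfies
\[
\lim_{T\to\infty}\frac1T\int_0^T\re(\alpha_k,q(t))\,dt
=(\alpha_k,\re\varphi_0+\re\beta)>\ln\frac{d_k}{(\alpha_k,\eta)^2}.
\]
The bound is sharp: every larger value occurs when the other mean distances are
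large enough.
\end{remark}

\begin{example}
Take $\g={\bf B}_2$, with $\alpha_1=e_1-e_2$, $\alpha_2=e_2$ and $v=i\eta$. Write
$\eta_\pm=\eta_1\pm\eta_2$, and similarly $\varphi_\pm$ and $x_\pm$. Formulas
(\ref{beta}) and (\ref{cov}) give $\B_2$, and (\ref{hir}) then gives $\B_1$:
\begin{align*}
\B_1&=\frac{2}{\eta_+\eta_-}\left(\frac{\sinh^2(\varphi_1/2)}{\eta_1^2}
-\frac{\sinh^2(\varphi_2/2)}{\eta_2^2}\right),\\
\B_2&=\frac1{\eta_1\eta_2}\left(\frac{\sinh(\varphi_+/2)}{\eta_+}
-\frac{\sinh(\varphi_-/2)}{\eta_-}\right).
\end{align*}
On $\re\varphi=x$, each quotient $\sinh(\varphi_a/2)/\eta_a$ runs over an
ellipse, possibly degenerate, whose axes are the coordinate axes. Two such
ellipses are disjoint exactly when one lies inside the other. Hence $\D(i\eta)$
is given by
\[
\frac{\sinh(x_a/2)}{|\eta_a|}>\frac{|\sinh(x_b/2)|}{|\eta_b|},\qquad
\frac{\cosh(x_a/2)}{|\eta_a|}>\frac{\cosh(x_b/2)}{|\eta_b|},
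\]
for $(a,b)=(1,2)$ and $(a,b)=(+,-)$. The ellipses cross on a non-empty open set
of $x$. There, no solution with irrational $\eta_1/\eta_2$ is a bound state,
although its spectrum is purely imaginary.
\end{example}

\begin{example}
The non-resonance assumption is needed. For $\g={\bf A}_2$, the functions
\[
\B_1=1+i\cos t,\qquad \B_2=1-i\cos t
\]
satisfy (\ref{hir}) and have real part $1$. They give a periodic bound state with
zero mean velocity. Its spectrum is $v=i(1,0,-1)$, so the mean velocity is not
in $\W v$. By Theorem~\ref{t3} this state is unstable.
\end{example}

\section{Conclusions}

The Weyl group governs the mixed and bound regimes of the CTC as it governs free
scattering. The spectrum determines the complex mean velocity up to $\W$, and
the position of $\re\varphi_0$ determines which image occurs and whether the
velocities stay bounded. The shift (\ref{beta}) is the same in all these regimes.

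One case of the classification remains open, namely ${\bf F}_4$ and ${\bf E}_8$
with $\kappa=0$. Theorems~\ref{t2} and \ref{t3} would extend to it without change
if bounded components of the admissible set could be excluded. We have also not
classified the unstable bound states, all of which have resonant spectrum.

\appendix
\section{The properties of $\psi$ and $\B_k$}

Let $\G_0\in G$ satisfy $\G_0^T=\G_0$ and $\Ad(\G_0)(v+F)=v+E$. Here $v$ need not
be regular. Then $\G(t)=\G_0e^{t(v+F)}$ is symmetric. As long as it lies in
$N_-HN_+$, we can write
\begin{equation}\label{Gt}
\G_0e^{t(v+F)}=m(t)^Te^{q(t)}m(t),\qquad m(t)\in N_+ .
\end{equation}
Put $M=\dot mm^{-1}$. Differentiation gives
\[
\Ad(m)(v+F)=\Ad(e^{-q})M^T+\dot q+M .
\]
The left side lies in $F+\mathfrak b_+$, so $M=\sum_ke^{-(\alpha_k,q)}E_k$ and
$\Ad(m)(v+F)=L$. Hence $\dot L=[M,L]$, and the Cartan part of this equation is
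(\ref{toda}).

Conversely, given initial data, take $m(0)$ from (\ref{kos}) and put
$\G_0=m(0)^Te^{q(0)}m(0)$. The identity $\Ad(e^q)L=L^T$ shows that $\G_0$ has the
required properties. So every solution arises from (\ref{Gt}), with a unique
$\G_0$ once $v$ is chosen.

For regular $v$, the condition on $\G_0$ says that $(\psi^T)^{-1}\G_0\psi^{-1}$
centralizes $v$ and so lies in $H$. Writing this element as
$e^{\varphi_0+\beta(v)}$, we obtain $\G(t)=\psi^Te^{vt+\varphi_0+\beta(v)}\psi$.
This proves (\ref{sum}). All the steps are locally continuous in both directions.

It remains to prove (\ref{cov}). The terms of height one in $\ln\psi$ are
$-F_k/(\alpha_k,v)$, and $\langle\omega_k|E_kF_k|\omega_k\rangle=d_k$. Therefore
\begin{equation}\label{two}
W^{(k)}(v,\omega_k)=e^{(\omega_k,\beta)},\qquad
W^{(k)}(v,\omega_k-\alpha_k)=\frac{d_k}{(\alpha_k,v)^2}\,e^{(\omega_k-\alpha_k,\beta)} .
\end{equation}
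Let $s$ be the reflection in $\alpha_j$; the next step follows \cite{BKK,Nie}.
The element $n=\exp(-(\alpha_j,v)E_j/d_j)$ satisfies $\Ad(n)(v+F)=sv+F$. So
$u=\psi(sv)\,n\,\psi(v)^{-1}$ takes $v$ to $sv$. It thus represents $s$ in the
normalizer of $H$, and $u^Tu\in H$. Substituting $\psi(sv)=u\psi(v)n^{-1}$ in
(\ref{Bdef}) gives
\[
\B_k(sv,s\varphi)=\B_k(v,\varphi+\xi),
\]
with $\xi\in\h$ independent of $k$ and $\varphi$.

Since $s$ permutes the positive roots other than $\alpha_j$, formula (\ref{beta})
gives
\[
\beta(sv)=s\beta(v)+\alpha_j^\vee\ln\frac{d_j}{(\alpha_j,v)^2}\pmod{2\pi iQ^\vee}.
\]
With (\ref{two}) this yields $W^{(k)}(sv,\omega_k)=W^{(k)}(v,s\omega_k)$.
Comparing the coefficients of $e^{(s\omega_k,\varphi)}$, we get
$e^{(s\omega_k,\xi)}=1$ for all $k$. Hence $\xi\in2\pi iQ^\vee$, and (\ref{cov})
follows.

\section{Algebraic details for ${\bf G}_2$}

We show that $\B_1$ and $\B_2$ have at most one common zero modulo
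$2\pi iQ^\vee$. This is a case of the Bruhat stratification of the singular set
of the Toda flow \cite{FH}.

Write $\G=\psi^Te^{\varphi+\beta}\psi$ as $n_-\bar wb$, where $n_-\in N_-$,
$b\in B_+$, and $\bar w$ represents $w\in\W$. Then $\B_k=0$ exactly when
$w\omega_k\ne\omega_k$. From $\Ad(\G)(v+F)=v+E$ we obtain
\[
\Ad(\bar w)\Ad(b)(v+F)\in E+\mathfrak b_- .
\]
The element $\Ad(b)(v+F)$ has non-zero components along $F_1$ and $F_2$. So each
root $-w\alpha_k$ is either negative or simple.

If $w\ne1$, then $w\alpha_j<0$ for some $j$, and $-w\alpha_j$ is simple. The two
simple roots have different lengths, so $w\alpha_j=-\alpha_j$. Thus $w$ is either
the reflection in $\alpha_j$ or $w_0=-1$. At a common zero only $w_0$ is
possible, and $\G\in N_-\bar w_0B_+=\bar w_0B_+$.

If $\G$ and $\G'$ correspond to two common zeros, then $\G^{-1}\G'$ lies in $B_+$
and centralizes $v+F$. Its $H$-component fixes $F$, so it is central, and hence
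trivial for ${\bf G}_2$. Its $N_+$-component is trivial by the uniqueness in
(\ref{kos}). Therefore $\G=\G'$.

\end{document}
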